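\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\mathcal{L}_\alpha}
\newcommand{\G}{\mathbb{G}_\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{p^*_\alpha}
\newcommand{\pd}{p^\#_\alpha}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}{\bf\Large Isolated singularities of fractional elliptic equations\\[1mm] with gradient nonlinearity}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
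\end{center}

\begin{abstract}
We classify the isolated singularities of $(-\Delta)^\alpha u+|\nabla u|^p=0$ in dimension $N\ge2$, for $\alpha\in(1/2,1)$ and every $p>0$. When $p\ge\frac N{N-2\alpha+1}$, all non-removable singularities have one and the same explicit profile, with no assumption of sign, symmetry or growth. Below this exponent, a singular solution bounded on one side is asymptotic either to a multiple of the fundamental solution or to a self-similar solution, and the second case occurs if and only if $p>\frac{N+2\alpha}{N+1}$. Positive solutions are thus classified for both the absorption and the source equation. We also prove a local gradient estimate and a Liouville theorem, and we list all nonnegative solutions of the Dirichlet problem in a punctured domain. Finally, we answer in the negative a question of Chen and V\'eron on uniqueness for $(-\Delta)^\alpha u+g(|\nabla u|)=\nu$ with $g$ subcritical.
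\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$ $(N\ge2)$ containing the origin, $\alpha\in(1/2,1)$ and $p>0$. This paper describes the behaviour near $0$ of the solutions of
\begin{equation}\label{E}
(-\Delta)^\alpha u+|\nabla u|^p=0\quad\text{in }\ \Omega\setminus\{0\}.
\end{equation}
Here
$$(-\Delta)^\alpha u(x)={\rm p.v.}\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,\qquad K(z)=a_{N,\alpha}|z|^{-N-2\alpha},$$
is normalized to have symbol $|\xi|^{2\alpha}$, and $\Phi(x)=c_{N,\alpha}|x|^{2\alpha-N}$ denotes its fundamental solution. Since $v=-u$ solves $(-\Delta)^\alpha v=|\nabla v|^p$, the gradient term is an absorption for positive solutions of \eqref{E} and a source for negative ones.

For the Laplacian, Lions \cite{Li} proved a universal gradient bound when $p>1$. For $1<p<\frac N{N-1}$ he showed that nonnegative singular solutions have either a weak or a strong singularity, as in V\'eron's classification \cite{V} for $-\Delta u+u^p=0$. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} extended these results to quasilinear operators and also studied negative solutions. For $p\ge\frac N{N-1}$ they obtained the exact asymptotics under the assumption of radial symmetry \cite[Theorem D]{BGV}.

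For the fractional Laplacian, isolated singularities have been studied mainly for $(-\Delta)^\alpha u\pm u^p=0$, see \cite{CJSX,CV3,CV4,YZ}. The case of a gradient term was taken up by Chen and V\'eron \cite{CV}. In a bounded $C^2$ domain with Green operator $\G$, they considered
\begin{equation}\label{M}
(-\Delta)^\alpha u+g(|\nabla u|)=\nu\quad\text{in }\ \Omega,\qquad u=0\quad\text{in }\ \Omega^c,
\end{equation}
where $g:\R_+\to\R_+$ is continuous, $g(0)=0$ and
\begin{equation}\label{sub}
\int_1^\infty g(s)s^{-1-\ps}ds<\infty,\qquad \ps=\frac N{N-2\alpha+1}.
\end{equation}
By \cite[Theorem 1.1]{CV}, for every bounded measure $\nu\ge0$ there is a weak solution, that is, a solution of $u=\G[\nu-g(|\nabla u|)]$, with $0\le u\le\G[\nu]$. Its uniqueness was left open. For $g(s)=s^p$ and $\nu=\delta_0$ they showed that $u$ solves \eqref{E}, that $u\sim\Phi$ at $0$, and that $u$ is unique if $p\ge1$. To our knowledge it was not known which other singularities are possible, nor what happens when $p\ge\ps$.

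\begin{definition}
Let $\La$ be the space of functions such that
$$\|u\|_*=\int_{\R^N}\frac{|u(y)|}{(1+|y|)^{N+2\alpha}}\,dy<\infty .$$
A solution in an open set $O$ is a function $u\in\La$, locally Lipschitz in $O$, such that $(-\Delta)^\alpha u+|\nabla u|^p=0$ in $\mathcal D'(O)$. The singularity of a solution of \eqref{E} is removable if $u$ extends to a solution in $\Omega$.
\end{definition}

Such solutions are classical (see Section 2.1). For $p>1$ we set
$$b=\frac{2\alpha-1}{p-1},\qquad \beta=b-1=\frac{2\alpha-p}{p-1},\qquad\text{so that }\ pb=\beta+2\alpha .$$
The equation is invariant under $u\mapsto r^\beta u(r\,\cdot)$. The exponent $\beta$ decreases with $p$, and equals $N$, $N-2\alpha$ and $0$ when $p$ equals, respectively,
$$\pd=\frac{N+2\alpha}{N+1},\qquad \ps\qquad\text{and}\qquad2\alpha .$$
Let
\begin{equation}\label{ell}
\ell(z)=2^{2\alpha-1}\frac{\Gamma(\frac z2+\alpha)\,\Gamma(\frac{N-z}2)}{\Gamma(\frac z2+1)\,\Gamma(\frac{N-z}2-\alpha)},\qquad -2\alpha<{\rm Re}\,z<N .
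\end{equation}
This function is positive on $(-2\alpha,N-2\alpha)$ and negative on $(N-2\alpha,N)$. If $p>\pd$ and $p\ne\ps$, put $\Lambda={\rm sgn}(\ell(\beta))|\ell(\beta)|^{1/(p-1)}$. Then
$$U(x)=-\frac\Lambda\beta|x|^{-\beta}\quad(p\neq2\alpha),\qquad U(x)=\Lambda\ln|x|\quad(p=2\alpha)$$
is a solution in $\R^N\setminus\{0\}$. It is positive if $p<\ps$ or $p>2\alpha$, and tends to $-\infty$ at $0$ otherwise. We write $f\sim g$ when $f/g\to1$ at the origin. Our main result is the following.

\begin{teo}\label{T1}
Let $u$ be a solution of \eqref{E} whose singularity is not removable.\smallskip

\noindent(i) If $p>\ps$, then $|x|^b|\nabla u(x)-\nabla U(x)|\to0$ as $x\to0$. In particular $u\sim U$ if $p\le2\alpha$, while for $p>2\alpha$ the function $u$ extends continuously to $0$ and $u-u(0)\sim U$.\smallskip

\noindent(ii) If $p=\ps$, then, with $\gamma_0=(N-2\alpha)c_{N,\alpha}$,
$$u(x)\sim-\Phi(x)\Big((p-1)|S^{N-1}|\gamma_0^p\,\ln\frac1{|x|}\Big)^{-\frac1{p-1}}.$$

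\noindent(iii) If $0<p<\ps$ and $u$ is bounded from above or from below near $0$, then one of the following holds:

(a) $u\sim k\Phi$ for some $k\ne0$, $|\nabla u(x)|=O(|x|^{2\alpha-1-N})$, and $(-\Delta)^\alpha u+|\nabla u|^p=k\delta_0$ in $\mathcal D'(\Omega)$;

(b) $p>\pd$ and $u\sim U$.\smallskip

\noindent Each of these behaviours is realized by a solution in some punctured ball.
\end{teo}

The one-sided bound in (iii) is the hypothesis of B\^ocher's theorem. It is needed already for the linear equation, which has the solution $\partial_{x_1}\Phi\in\La$, and we do not classify solutions unbounded on both sides when $p<\ps$. The exponent $\pd$ has no counterpart for the Laplacian. It plays the part that $1+\frac{2\alpha}N$ plays for the absorption $u^p$ in \cite{CV3,CV4}.

The starting point of the proof is a nonlocal form of Lions' estimate.

\begin{teo}\label{T2}
Let $p>1$. There is $C=C(N,\alpha,p)$ such that every solution in $B_R(x_0)$ satisfies
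\begin{equation}\label{grad}
|\nabla u(x_0)|^p\le C\Big(R^{-pb}+\int_{\R^N}\frac{|u(y)|\,dy}{(R+|y-x_0|)^{N+2\alpha}}\Big).
\end{equation}
In particular, every solution in $\R^N$ is constant.
\end{teo}

An interior Lipschitz estimate was obtained by Biswas and Topp \cite{BT} by the Ishii--Lions method. Liouville theorems under pointwise growth conditions, for much more general operators, are due to Biswas, Quaas and Topp \cite{BQT}. What we need from \eqref{grad} is that the tail enters only through an integral, and linearly, against the power $p$ on the left. The proof combines Bernstein's method (see \cite{CDV} for nonlocal equations without gradient term) with a lower bound in the spirit of Constantin and Vicol \cite{CoV}.

Theorem \ref{T1} leads to a complete description of the Dirichlet problem.

\begin{teo}\label{T3}
Let $\Omega$ be bounded and $C^2$, and let $\mathcal S$ be the set of nonnegative solutions of \eqref{E} which are continuous in $\R^N\setminus\{0\}$ and vanish in $\Omega^c$. If $p\ge\ps$, then $\mathcal S=\{0\}$. If $0<p<\ps$, then for each $k>0$ there is exactly one $u_k\in\mathcal S$ with $u_k\sim k\Phi$. It is nondecreasing in $k$, and:\smallskip

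\noindent(i) if $p\le\pd$, then $\mathcal S=\{0\}\cup\{u_k:0<k<\infty\}$ and $\lim_{k\to\infty}u_k=\infty$ everywhere in $\Omega\setminus\{0\}$;\smallskip

\noindent(ii) if $p>\pd$, then $u_\infty=\lim_{k\to\infty}u_k$ satisfies $u_\infty\sim U$, and $\mathcal S=\{0\}\cup\{u_k:0<k\le\infty\}$.
\end{teo}

This includes uniqueness for a Dirac mass when $0<p<1$, a case not settled in \cite{CV}. For general $g$, however, the uniqueness question of \cite{CV} has a negative answer.

\begin{teo}\label{T4}
Let $\Omega=B_1$ and $q>0$. There exist $g\in C^\infty(\R_+)$ satisfying \eqref{sub} and $0\le g(s)\le2s^q$, and a nonnegative $\nu\in L^1(\Omega)$, such that \eqref{M} has two distinct nonnegative weak solutions.
\end{teo}

Our function $g$ is not monotone, and we do not decide the question for nondecreasing $g$.

The hardest part of Theorem \ref{T1} is the range $\ps<p\le2\alpha$. There, comparison with multiples of $U$ gives inequalities in the wrong direction, and radial solutions do not satisfy an ordinary differential equation. We show that the blow-up limits are radial by moving planes, in the direct form of \cite{CLL}. In the variable $\ln|x|$ they then solve a convolution equation with symbol $\ell(\beta-i\xi)$. The key fact is that $\xi\,{\rm Im}\,\ell(\beta-i\xi)>0$ for $\xi\neq0$, which provides a dissipation inequality. The use of such a frequency condition goes back to Popov \cite{P} in control theory.

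Section 2 contains the linear tools, the proof of Theorem \ref{T2} and the a priori estimate at the singularity. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4.

\section{Preliminaries}

From now on $\A=(-\Delta)^\alpha$. We fix a smooth, radial, nonincreasing function $\chi$, equal to $1$ in $B_1$ and to $0$ outside $B_2$, and radial mollifiers $\varrho_\eps$ supported in $B_\eps$. The letters $C,c$ denote positive constants. From Section 2.3 on they may depend on the solution under study.

\subsection{Linear estimates}

We use the following standard facts, see \cite{BB,FR,S}. If $v\in\La$ is $\alpha$-harmonic in $B_1$, that is $\A v=0$ in $\mathcal D'(B_1)$, then $v$ is smooth there and $\|v\|_{C^j(B_{1/2})}\le C_j\|v\|_*$. If $\A v=f$ in $\mathcal D'(B_1)$, then
\begin{align}
\|v\|_{C^{1+\gamma}(B_{1/2})}&\le C\big(\|f\|_{L^\infty(B_1)}+\|v\|_*\big),&&0<\gamma<2\alpha-1,\label{R1}\\
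\|v\|_{C^{2\alpha+\gamma}(B_{1/2})}&\le C\big(\|f\|_{C^\gamma(B_1)}+\|v\|_*\big),&&\gamma>0,\ \ \gamma,\,2\alpha+\gamma\notin\mathbb N.\label{R2}
\end{align}
Hence a solution is locally $C^{2\alpha+\eps}$ for some $\eps>0$ and satisfies the equation pointwise. If $p>1$, iterating \eqref{R2} shows that it is locally $C^{1+2\alpha+\eps}$. These bounds depend only on $\|u\|_*$ and on local bounds for $\nabla u$.

We shall often use the \emph{contact principle}. If $v-w$ attains its maximum over $\R^N$ at a point near which $v$ and $w$ are $C^{2\alpha+\eps}$, then at that point $\nabla v=\nabla w$ and $\A v\ge\A w$. The inequality is strict unless $v-w$ is a.e.\ constant.

The composition formula for Riesz kernels \cite{La} and analytic continuation in $z$ give
\begin{equation}\label{pow}
\A\Big(\frac{1-|x|^{-z}}z\Big)=-\ell(z)|x|^{-z-2\alpha},\qquad x\ne0,\quad-2\alpha<{\rm Re}\,z<N,
\end{equation}
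where the function on the left is $\ln|x|$ if $z=0$. This shows that $U$ is a solution.

\begin{lemma}\label{lin}
Let $|e|\le1$, $v\in\La\cap C^1(\bar B_{1/2}(e))$ and $|\A v|\le L|\nabla v|+F$ in $B_{1/2}(e)$, with constants $L,F\ge0$. Then $|\nabla v(e)|\le C(N,\alpha,L)(\|v\|_*+F)$.
\end{lemma}
\pf Let $d(x)=\frac12-|x-e|$ and let $x_0$ be an interior maximum point of $d^{N+1}|\nabla v|$. For $\delta=\theta d(x_0)$ with $\theta\le\frac12$, we have $|\nabla v|\le2^{N+1}|\nabla v(x_0)|$ in $B_\delta(x_0)$ and $\|v(x_0+\delta\,\cdot)\|_*\le C\delta^{-N}\|v\|_*$. By \eqref{R1},
$$|\nabla v(x_0)|\le C\delta^{2\alpha-1}(L|\nabla v(x_0)|+F)+C\delta^{-N-1}\|v\|_* .$$
Choose $\theta$ with $CL\theta^{2\alpha-1}\le\frac12$ and multiply by $d(x_0)^{N+1}$.\fin

\begin{lemma}\label{rep}
Let $u$ be a solution in $B_{2R}\setminus\{0\}$ such that $f=|\nabla u|^p\one_{B_R}\in L^1$ and $u=O(\Phi)$ at $0$. Then
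\begin{equation}\label{repr}
u=k\Phi-\Phi*f+h,
\end{equation}
where $k\in\R$ and $h\in\La$ is $\alpha$-harmonic in $B_R$. If $u=o(\Phi)$ at $0$, then $k=0$.
\end{lemma}
\pf In $B_R$ the distribution $\A u+f$ is supported at $0$, so it is a finite combination of derivatives of $\delta_0$. For $\varphi\in C_c^\infty(B_1)$ we have $|\A\varphi|\le C(1+|x|)^{-N-2\alpha}$. Therefore, as $r\to0$,
$$|\langle\A u+f,\varphi(\cdot/r)\rangle|\le Cr^N\int_{\R^N}\frac{|u(y)|\,dy}{(r+|y|)^{N+2\alpha}}+o(1).$$
The right-hand side is bounded, and tends to $0$ if $u=o(\Phi)$. Thus $\A u+f=k\delta_0$, with $k=0$ in the second case.\fin

\begin{lemma}\label{boot}
Let $w\in\La\cap C^1(B_R\setminus\{0\})$ satisfy $\A w=f$ in $\mathcal D'(B_R)$, with $|f|\le|\nabla w|^p$. Assume $|\nabla w|\le C|x|^{-a}$, where $a>0$, $pa<N$ and $(p-1)a<2\alpha-1$. Then $w$ is $C^1$ near $0$.
\end{lemma}
\pf Since $w-\Phi*(f\one_{B_R})$ is $\alpha$-harmonic in $B_R$, near $0$ we have
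$$|\nabla w(x)|\le C+C\int_{B_R}|x-y|^{2\alpha-1-N}|y|^{-pa}dy .$$
If $pa<2\alpha-1$, then $\nabla w$ and $f$ are bounded and \eqref{R1} applies. Otherwise $a$ may be replaced by any number larger than $pa-(2\alpha-1)$. The gain $2\alpha-1-(p-1)a$ stays bounded away from $0$ as $a$ decreases, so the first case is reached after finitely many steps.\fin

\begin{lemma}\label{abs}
Let $\sigma>0$ and $j\ge0$ satisfy $\int_0^\infty j(t)\max(1,t)^\sigma\frac{dt}t\le\frac12$. Let $W>0$ satisfy $W(s)\le\max(1,s/r)^\sigma W(r)$ for $r,s\in(0,R]$. If $D\ge0$ is bounded and
$$D(r)\le W(r)+\int_0^Rj(s/r)D(s)\frac{ds}s,\qquad 0<r\le R,$$
then $D\le2W$.
\end{lemma}
\pf For $\eps>0$, the number $S=\sup D/(W+\eps)$ is finite and satisfies $S\le1+S/2$.\fin

\subsection{The gradient estimate}

\noindent{\it Proof of Theorem \ref{T2}.} The Liouville property follows from \eqref{grad} by letting $R\to\infty$. By scaling, it suffices to prove that a solution in $B_2$ satisfies $|\nabla u(0)|^p\le C(1+T)$, where $T=\|u\|_*$.

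Let $d(x)=1-|x|^2$ and $a=\max\{b,\frac{N+2\alpha}p\}$. Let $x_0\in B_1$ maximize $d^a|\nabla u|$ over $\bar B_1$. We may assume $M=|\nabla u(x_0)|>0$. Set
$$\delta=d(x_0)/4,\qquad r=M^{-1/b},\qquad\text{so that }\ M^{p-1}=r^{1-2\alpha}.$$
We claim that, for a small $\eps=\eps(N,\alpha,p)$, the two inequalities
\begin{equation}\label{contr}
r\le\eps\delta,\qquad \delta^{-N-2\alpha}T\le\eps M^p
\end{equation}
cannot both hold. This suffices, since the failure of either gives $|\nabla u(0)|\le(4\delta)^aM\le C(1+T^{1/p})$. Assume \eqref{contr}.

\step{Step 1. Localization.} In $B_\delta(x_0)$ we have $d\ge d(x_0)/2$, hence $|\nabla u|\le2^aM$. Let $\A_\delta$ be the operator with kernel $K_\delta(z)=K(z)\chi(2z/\delta)$, and put $\tilde K=K-K_\delta$. Then
$$\A_\delta u+F+|\nabla u|^p=0,\qquad F=\|\tilde K\|_{L^1}u-\tilde K*u .$$
We have $\tilde K+\delta|\nabla\tilde K|\le C(\delta+|z|)^{-N-2\alpha}$. Averaging over $B_\delta(x_0)$ gives $|u(x_0)|\le C(\delta M+\delta^{-N}T)$. Hence
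\begin{equation}\label{Fb}
|F(x_0)|+\delta|\nabla F(x_0)|\le C(\delta^{1-2\alpha}M+\delta^{-N-2\alpha}T)\le C\eps^{2\alpha-1}M^p .
\end{equation}

\step{Step 2. The Bernstein identity.} Differentiate the equation and take the scalar product with $2\nabla u$. At $x_0$ this gives
$$\A_\delta|\nabla u|^2+Q+2\nabla u\cdot\nabla F+2\nabla u\cdot\nabla|\nabla u|^p=0,$$
where $Q=\int|\nabla u(x_0+z)-\nabla u(x_0)|^2K_\delta(z)dz$. The function $M^2(d(x_0)/d)^{2a}$ touches $|\nabla u|^2$ from above at $x_0$. In $B_\delta(x_0)$ its gradient is $O(M^2\delta^{-1})$ and its Hessian is $O(M^2\delta^{-2})$. So at $x_0$ we have $\A_\delta|\nabla u|^2\ge-CM^2\delta^{-2\alpha}$ and $|\nabla|\nabla u|^p|\le CM^p\delta^{-1}$. With \eqref{contr} and \eqref{Fb},
\begin{equation}\label{Qb}
Q\le CM^{p+1}\delta^{-1}\le C\eps M^{2p}r^{2\alpha-2}.
\end{equation}

\step{Step 3. Conclusion.} Write
$$\A_\delta u(x_0)=-\int_0^1\!\!\int(\nabla u(x_0+tz)-\nabla u(x_0))\cdot z\,K_\delta(z)\,dz\,dt$$
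and substitute $y=tz$. Since $\chi$ is nonincreasing and $t^{2\alpha-1}\le1$,
$$|\A_\delta u(x_0)|\le\int|\nabla u(x_0+y)-\nabla u(x_0)|\,|y|K_\delta(y)dy\le C(Lr)^{1-\alpha}Q^{1/2}+CM(Lr)^{1-2\alpha}$$
for every $L>0$, where we used the Cauchy--Schwarz inequality on $\{|y|<Lr\}$. By the equation, \eqref{Fb} and \eqref{Qb},
$$M^p\le C\big(L^{1-\alpha}\eps^{1/2}+L^{1-2\alpha}+\eps^{2\alpha-1}\big)M^p .$$
This is false if we choose first $L$ large and then $\eps$ small.\fin

\subsection{The limit set at an isolated singularity}

Let $u$ be a solution of \eqref{E}, and fix $R\le1$ with $\bar B_{4R}\subset\Omega$. We denote by $\bar u(r)$ the mean of $u$ on $\partial B_r$. In this subsection $p>1$, and we set
$$D(r)=r^b\max_{|x|=r}|\nabla u(x)|,\qquad E(r)=\inf_{c\in\R}\|r^\beta(u(r\,\cdot)-c)\|_*=\inf_{c\in\R}\,r^{pb}\!\int\frac{|u(y)-c|\,dy}{(r+|y|)^{N+2\alpha}} .$$

\begin{proposition}\label{apr}
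The function $D$ is bounded on $(0,R]$, and $D\le C_0E$ on $(0,R/2]$ for some $C_0>0$. If $p\le\pd$, then $D(r)\to0$ as $r\to0$.
\end{proposition}
\pf Theorem \ref{T2}, applied to $u-c$ in the balls $B_{r/2}(x)$ with $|x|=r$, gives
\begin{equation}\label{DE}
D(r)^p\le C(1+E(r)).
\end{equation}
Taking $c=0$, we see by dominated convergence that $E(r)=o(r^{\beta-N})$. If $p\le\pd$, that is $\beta\ge N$, then $E(r)\to0$ and $D$ is bounded.

Let $\beta<N$. For $|y|\le R$,
$$|u(y)-\bar u(r)|\le\pi|y|^{-\beta}D(|y|)+\Big|\int_r^{|y|}s^{-\beta}D(s)\frac{ds}s\Big|,$$
and for $|y|>R$ we have $|u(y)-\bar u(r)|\le|u(y)-\bar u(R)|+\int_r^Rs^{-\beta}D(s)\frac{ds}s$. Taking $c=\bar u(r)$ and using Fubini's theorem,
\begin{equation}\label{ED}
E(r)\le C+C\int_0^Rj_0(s/r)D(s)\frac{ds}s,\qquad j_0(t)=\min(t^{N-\beta},t^{-pb}).
\end{equation}
Let $a=(N-\beta)/p$, $\tau>0$ and $\omega(r)=\max(1,\tau/r)^a$. By \eqref{DE} and the bound on $E$, the number $S=\sup_{(0,R]}D/\omega$ is finite. We have $\omega(s)\le\max(1,r/s)^a\omega(r)$ and $a<N-\beta$. So \eqref{DE} and \eqref{ED} give $D^p\le C(1+S)\omega$, with $C$ independent of $\tau$. Since $\omega\ge1$, we get $S^p\le C(1+S)$, hence $S\le C$. Letting $\tau\to0$ shows that $D$ is bounded.

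Once $D$ is bounded, Lemma \ref{lin} applies to $r^\beta(u(r\,\cdot)-c)$ with $|e|=1$, $F=0$ and $L$ independent of $r\le R/2$. This gives $D\le C_0E$, and the last assertion follows.\fin

Now let $p>\pd$. By Proposition \ref{apr}, $u$ extends continuously to $0$ when $\beta<0$. We set
$$u_r(x)=r^\beta(u(rx)-c_r),\qquad c_r=\begin{cases}0&\text{if }\beta>0,\\ \bar u(r)&\text{if }\beta=0,\\ u(0)&\text{if }\beta<0.\end{cases}$$
In $B_{R/r}$ we have $|\nabla u_r|\le C|x|^{-b}$ and $|u_r|\le C|x|^{-\beta}$, the last bound being replaced by $C(1+|\ln|x||)$ if $\beta=0$. The complement of $B_{R/r}$ contributes $O(r^{pb}(1+|c_r|))=o(1)$ to $\|u_r\|_*$. Since $-2\alpha<\beta<N$, the interior estimates show that any sequence $u_{r_n}$ with $r_n\to0$ has a subsequence converging in $\La\cap C^2_{loc}(\R^N\setminus\{0\})$.

Let $\E$ be the set of all such limits. It is nonempty and compact. It is invariant under $v\mapsto v_s$ for all $s>0$, because $(u_r)_s=u_{rs}$. Its elements are solutions in $\R^N\setminus\{0\}$ and satisfy the above bounds everywhere. The only constant that $\E$ can contain is $0$.

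\begin{lemma}\label{pos}
Assume $\pd<p<\ps$ or $p>2\alpha$. If all elements of $\E$ are nonnegative and $0\notin\E$, then $\E=\{U\}$.
\end{lemma}
\pf Here $U>0$. By the contact principle, each $v\in\E$ is positive in $\R^N\setminus\{0\}$. Let $t_1>0$ and $t_2$ be the minimum and the maximum of $v(x)/U(x)$ over $v\in\E$ and $|x|=1$. By invariance, $t_1U\le v\le t_2U$ in $\R^N\setminus\{0\}$ for all $v\in\E$. At a point where some $v$ touches $t_2U$,
$$0=\A v+|\nabla v|^p\ge t_2\A U+t_2^p|\nabla U|^p=(t_2^p-t_2)|\nabla U|^p .$$
So $t_2\le1$. In the same way $t_1\ge1$.\fin

\section{Proof of Theorem \ref{T1}}

\subsection{The subcritical case}

Let $0<p<\ps$, so that $\theta=N-p(N+1-2\alpha)>0$. For one choice of the sign there is $C_1$ such that $v=\chi(\cdot/2R)(\pm u+C_1)\ge0$. Put
$$m(r)=1+\int_{B_R\setminus B_r}|\nabla u|^pdx .$$

\step{Step 1. A differential inequality for $m$.} We use a test function of the kind introduced by Brezis and Lions \cite{BL}. Let $\eta=\min(1,|x/2|^{2\alpha-N})*\varrho_1$. As a mollified minimum of two $\alpha$-superharmonic functions, it satisfies $\A\eta\ge0$. It equals its maximum $1$ on $\bar B_1$, so $\A\eta\ge c>0$ there.

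The function $\zeta_r=1-\eta(\cdot/r)$ vanishes in $B_r$, and therefore $\int v\A\zeta_r=\int\zeta_r\A v$. To see this, split $v$ into a compactly supported $C^{2\alpha+\eps}$ function and an integrable function supported in $B_{r/2}$, and apply Fubini's theorem to the latter. Moreover $\A v=\mp|\nabla u|^p+O(1)$ in $B_R\setminus\{0\}$, and $\A v$ is integrable outside $B_R$. Hence, for $r\le R$,
\begin{equation}\label{test}
0\le cr^{-2\alpha}\int_{B_r}v\,dx\le-\int\zeta_r\A v\,dx\le C\pm\int_{B_R}\zeta_r|\nabla u|^pdx .
\end{equation}
With either sign, $\int_{B_r}|u|\le Cr^{2\alpha}m(r)$. Since $m$ is nonincreasing, a dyadic decomposition gives
$$\|u(r\,\cdot)\|_*\le Cr^{2\alpha}\Big(1+\sum_{i\ge0,\ 2^ir\le R}(2^ir)^{-N}m(2^ir)\Big)\le Cr^{2\alpha-N}m(r).$$
Lemma \ref{lin} applies to $u(r\,\cdot)$ with $|e|=1$, $F=1$ and $L$ independent of $r\le R/2$. For $p>1$ this follows from Proposition \ref{apr}, and for $p\le1$ from $|\nabla u|^p\le1+|\nabla u|$. Thus
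\begin{equation}\label{ode}
|\nabla u(x)|\le Cm(|x|)|x|^{2\alpha-1-N},\qquad\text{and so}\qquad-m'(r)\le Cm(r)^pr^{\theta-1}.
\end{equation}

\step{Step 2. The case where $m$ is bounded.} By \eqref{ode}, $|\nabla u|\le C|x|^{2\alpha-1-N}$ and $u=O(\Phi)$, so \eqref{repr} holds. Since $f\le C|x|^{\theta-N}$, we have $\Phi*f=o(\Phi)$, and $u/\Phi\to k$. If $k=0$, Lemma \ref{boot} with $a=N+1-2\alpha$ shows that the singularity is removable. Hence (a) holds.

\step{Step 3. The case where $m$ is unbounded.} Since $\zeta_r\to1$ a.e., the lower sign in \eqref{test} would make $m$ bounded. So $u$ is bounded from below near $0$. If $p\le1$, then \eqref{ode} and Gronwall's lemma would also make $m$ bounded. So $p>1$, and integrating \eqref{ode} from $0$ gives $m(r)^{1-p}\le Cr^\theta$. As $\theta=(p-1)(pb-N)$, for small $r$ we obtain
$$\int_{1<|x|<R/r}|r^b\nabla u(rx)|^pdx=r^{pb-N}(m(r)-1)\ge c>0 .$$
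The integrand is at most $D(r|x|)^p|x|^{-pb}$, and $pb>N$. By dominated convergence $D$ does not tend to $0$, so $p>\pd$ by Proposition \ref{apr}. For the same reason $0\notin\E$. The elements of $\E$ are nonnegative, because $u_r\ge-C_1r^\beta$ in $B_{R/r}$. Lemma \ref{pos} gives $\E=\{U\}$, which proves (b).\fin

\subsection{The supercritical case}

Let $p>\ps$, so that $\beta<N-2\alpha$ and $pb<N$. We have to show that $\E=\{U\}$. By Proposition \ref{apr}, $|\nabla u|^p$ is integrable near $0$ and $u=o(\Phi)$. So \eqref{repr} holds with $k=0$, and the same is true of each element of $\E$. Differentiating \eqref{repr} gives
\begin{equation}\label{DD}
D(r)\le Cr^b+\int_0^Rj_1(s/r)D(s)^p\frac{ds}s,\qquad0<r\le R,
\end{equation}
where, for any unit vector $e$,
$$j_1(t)=\gamma_0\,t^{N-pb}\int_{S^{N-1}}|e-t\omega|^{2\alpha-1-N}d\omega .$$
This kernel is integrable near $t=1$. It is $O(t^{N-pb})$ at $0$ and $O(t^{-b})$ at infinity.

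\begin{lemma}\label{nz}
If the singularity of $u$ is not removable, then $0\notin\E$.
\end{lemma}
\pf First, there is $\eps_0=\eps_0(N,\alpha,p)>0$ such that a singularity with $\limsup_{r\to0}D(r)\le\eps_0$ is removable. Indeed, take $R$ so small that $D\le2\eps_0$ on $(0,R]$. If $\eps_0$ is small, Lemma \ref{abs} applies to \eqref{DD} with $j=(2\eps_0)^{p-1}j_1$, $\sigma=b/2$ and $W=Cr^{b/2}$. So $|\nabla u|\le C|x|^{-b/2}$, and Lemma \ref{boot} applies.

Put $\eps_1=\eps_0/C_0$. Since $D(r)\le C_0\|u_r\|_*$, a non-removable singularity satisfies $\limsup_{r\to0}\|u_r\|_*>\eps_1$. Suppose $\|u_{s_n}\|_*\to0$ for some $s_n\to0$, and let $r_n$ be the least $r>s_n$ with $\|u_r\|_*=\eps_1$. Then $r_n\to0$, and along a subsequence $u_{r_n}\to v\in\E$ with $\|v\|_*=\eps_1$. Also $s_n/r_n\to0$, since otherwise $v_s=0$ for some $s>0$. As $D\le\eps_0$ on $[s_n,r_n]$, we get $|\nabla v|\le\eps_0|x|^{-b}$ in $B_1$. By the first paragraph, $v$ is a solution in $\R^N$. By Theorem \ref{T2} it is constant, hence zero, a contradiction.\fin

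For $v\in\E$ we define $v(0)=h(0)-\Phi*f(0)\in[-\infty,\infty)$ by means of \eqref{repr}. By Fatou's lemma and the bound $\Phi*\varrho_\eps\le C\Phi$, the function $v$ is upper semicontinuous and $v*\varrho_\eps(0)\to v(0)$. When $\beta<0$ this value is $0$. The next lemma says that $v$ is a subsolution also at the origin.

\begin{lemma}\label{mp}
Let $v\in\E$ and $x_0\in\R^N$, and let $w$ be a solution in a neighbourhood of $x_0$. If $\psi=v-w$ has a finite local maximum at $x_0$, then
$$\int_{\R^N}(\psi(x_0)-\psi(y))K(x_0-y)\,dy\le0 .$$
\end{lemma}
\pf If $x_0\ne0$, then $\nabla v(x_0)=\nabla w(x_0)$ and the integral is $\A\psi(x_0)=0$.

Let $x_0=0$. Choose $\delta$ such that $w$ is a solution and $\psi\le\psi(0)$ in $B_{2\delta}$. By \eqref{repr}, $v\in W^{1,1}_{loc}(\R^N)$ solves the equation in $\mathcal D'(\R^N)$. By Jensen's inequality, $v^\eps=v*\varrho_\eps$ satisfies $\A v^\eps+|\nabla v^\eps|^p\le0$. Put $\psi^\eps=v^\eps-w$, and let $x_\eps$ maximize $\psi^\eps-|x|^2$ over $\bar B_\delta$. We have $\psi^\eps\le\psi(0)+o(1)$ in $\bar B_\delta$ and $\psi^\eps(0)\to\psi(0)$. Hence $x_\eps\to0$ and $\psi^\eps(x_\eps)\to\psi(0)$. For $\tau<\delta/2$ and small $\eps$,
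\begin{align*}
\int_{|z|>\tau}(\psi^\eps(x_\eps)-\psi^\eps(x_\eps+z))K(z)dz-C\tau^{2-2\alpha}&\le\A\psi^\eps(x_\eps)\\
&\le|\nabla w(x_\eps)|^p-|\nabla w(x_\eps)+2x_\eps|^p .
\end{align*}
Let $\eps\to0$, using $\psi^\eps\to\psi$ in $\La$, and then let $\tau\to0$.\fin

From now on the singularity is not removable, so $\E$ contains no constant.

\begin{proposition}
If $p>2\alpha$, then $\E=\{U\}$.
\end{proposition}
\pf Let $v\in\E$ and $a\in\R^N\setminus\{0\}$. The function $v-v(\cdot-a)$ is continuous and tends to $0$ at infinity, because $\nabla v$ does. By Lemma \ref{mp}, a positive global maximum can be attained only at the point $a$. Since $v(0)=0$, this means
\begin{equation}\label{slide}
v(x+a)-v(x)\le\max\{v(a),0\}\qquad\text{for all }x\in\R^N .
\end{equation}
As $v$ is not constant, $v(a)>0$ for some $a$. For this $a$, \eqref{slide} gives
\begin{equation}\label{below}
v(x)\ge v(x+a)-v(a)\ge-C|x|\qquad\text{for }|x|\le|a|/2 .
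\end{equation}

Suppose now that $v(a)\le0$ for some $v\in\E$ and some $a\ne0$. By \eqref{slide}, $v(na)\le0$ for all $n\in\mathbb N$. So a limit point $w\in\E$ of the sequence $v_{2^n}$ satisfies $w(2^{-i}a)\le0$ for all $i\ge0$. A limit point $\tilde w\in\E$ of the sequence $w_{2^{-i}}$ then satisfies $\tilde w(a)\le0$. On the other hand, \eqref{below} applied to $w$ gives $w_r(x)\ge-Cr^b|x|$ for small $r|x|$, so $\tilde w\ge0$. By the contact principle $\tilde w=0$, contrary to Lemma \ref{nz}. Hence all elements of $\E$ are nonnegative, and Lemma \ref{pos} applies.\fin

It remains to treat $\ps<p\le2\alpha$, that is $0\le\beta<N-2\alpha$.

\begin{lemma}\label{rad}
If $\ps<p\le2\alpha$, every $v\in\E$ is radial.
\end{lemma}
\pf Let $|e|=1$, $\lambda\ge0$ and $\Sigma=\{x\cdot e<\lambda\}$. Let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma$, and $\psi(x)=v(x)-v(x^\lambda)$. If $S=\sup_\Sigma\psi$ is positive, it is not attained in $\Sigma$. Indeed, $\psi(y^\lambda)=-\psi(y)$, and $K(x_0-y)\ge K(x_0-y^\lambda)$ for $x_0,y\in\Sigma$. So at a maximum point $x_0\in\Sigma$ we would have
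$$\int_{\R^N}(S-\psi(y))K(x_0-y)dy\ge2S\int_\Sigma K(x_0-y^\lambda)dy>0,$$
contrary to Lemma \ref{mp}.

Let $\lambda>0$. Then $\psi$ is upper semicontinuous in $\bar\Sigma$ and vanishes on $\partial\Sigma$. It is $O(|x|^{-\beta})$ at infinity, by the gradient bound. So $S<\infty$. If $S>0$, then $\psi(x_n)\to S$ for some $x_n\in\Sigma$ with $r_n=|x_n|\to\infty$, which forces $\beta=0$. Along a subsequence, $v_{r_n}\to w\in\E$ and $x_n/r_n\to x_0$, with $x_0\cdot e\le0$. Then $w(x)-w(x^0)\le S$ in $\{x\cdot e<0\}$, with equality at $x_0$. In particular $x_0\cdot e<0$. This contradicts the first paragraph, applied to $w$ with $\lambda=0$.

Hence $v(x)\le v(x^\lambda)$ in $\Sigma$. Letting $\lambda\to0$ and varying $e$ proves the lemma.\fin

For a bounded $C^1$ function $Z$ on $\R$ with bounded derivative, we set
$$V_Z(x)=\int_0^{\ln|x|}e^{-\beta s}Z(s)\,ds,\qquad \T Z(\ln|x|)=-|x|^{\beta+2\alpha}\A V_Z(x).$$
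The operator $\T$ commutes with translations. If $|Z|+|Z'|\le e^{|s|}$, then $V_Z$ is bounded in $C^2$ near the unit sphere and $|V_Z|\le C(|x|^{-\beta-1}+|x|)\in\La$. Therefore
\begin{equation}\label{loc}
|\T Z(t)|\le C\sup_{s\in\R}e^{-|s-t|}\big(|Z(s)|+|Z'(s)|\big).
\end{equation}
By \eqref{pow}, $\T e^{i\xi t}=\ell(\beta-i\xi)e^{i\xi t}$.

\begin{lemma}\label{dis}
Let $0\le\beta<N-2\alpha$. For all real $Z\in C^1_c(\R)$ and $|\tau|\le1$,
$$\int_\R|Z(t+\tau)-Z(t)|^2dt\le C\int_\R Z'\,\T Z\,dt .$$
\end{lemma}
\pf By \eqref{loc} we may assume $Z\in C_c^\infty$, and we may apply $\T$ under the Fourier inversion integral. This gives
$$\int Z'\,\T Z\,dt=\frac1{2\pi}\int\xi\,{\rm Im}\,\ell(\beta-i\xi)\,|\hat Z(\xi)|^2d\xi .$$
By Plancherel's theorem it is enough to prove
\begin{equation}\label{symb}
\xi\,{\rm Im}\,\ell(\beta-i\xi)\ge c\min(1,\xi^2).
\end{equation}
Both sides are even, so let $\xi=2y>0$. For $a>0$ and $0<s<1$ put $P_{a,s}(y)=\Gamma(a+s+iy)/\Gamma(a+iy)$. By \eqref{ell},
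$$\ell(\beta-2iy)=2^{2\alpha-1}P_{a_1,\alpha}(y)\Big/\,\overline{P_{a_2,1-\alpha}(y)},\qquad a_1=\tfrac{N-\beta}2-\alpha>0,\quad a_2=\tfrac\beta2+\alpha>0 .$$
The product formula for $\Gamma$ gives
$$\arg P_{a,s}(y)=\sum_{n\ge0}\Big(\arctan\frac y{a+n}-\arctan\frac y{a+s+n}\Big).$$
This sum is positive, and has a positive derivative at $y=0$. It is smaller than the telescoping sum obtained for $s=1$, which equals $\arctan(y/a)<\pi/2$. Hence $\ell(\beta-i\xi)$ is nonzero, its argument lies in $(0,\pi)$, and its imaginary part is at least $c\xi$ for small $\xi$. By Stirling's formula, $\ell(\beta-i\xi)=i\xi^{2\alpha-1}(1+o(1))$ as $\xi\to\infty$. These facts prove \eqref{symb}.\fin

\begin{proposition}
If $\ps<p\le2\alpha$, then $\E=\{U\}$.
\end{proposition}
\pf Let $v\in\E$. By Lemma \ref{rad} we can write $v'(r)=r^{-b}Y(\ln r)$. Translates of $Y$ correspond to elements of $\E$, so they form a bounded, relatively compact family in $C^1_{loc}(\R)$. The equation reads $\T Y=|Y|^p$, and its only constant solutions are $0$ and $\Lambda$. Put $Z=Y-\Lambda$. Then
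$$\T Z=H(Z),\qquad H(z)=|\Lambda+z|^p-\Lambda^p .$$
Let $\chi_n$ be a smooth cut-off function, equal to $1$ on $[-n,n]$ and supported in $[-n-1,n+1]$, with $|\chi_n'|\le2$. Set $Z_n=\chi_nZ$ and $d_n=\sup_{|t|\ge n}(|Z|+|Z'|)$. For $|t|\le n$, \eqref{loc} gives
$$|\T Z_n-H(Z_n)|=|\T(Z_n-Z)|\le Cd_ne^{|t|-n}.$$
For $n\le|t|\le n+1$, the left-hand side is bounded and $|Z_n'|\le2d_n$. Since $\int Z_n'H(Z_n)dt=0$, Lemma \ref{dis} yields
\begin{equation}\label{en}
\int_\R|Z_n(t+\tau)-Z_n(t)|^2dt\le C\int_\R Z_n'\big(\T Z_n-H(Z_n)\big)dt\le Cd_n,\qquad|\tau|\le1 .
\end{equation}
The sequence $d_n$ is bounded, so $Z(\cdot+\tau)-Z\in L^2(\R)$. Being Lipschitz, this function tends to $0$ at $\pm\infty$. Hence every limit of translates $Y(\cdot+t_i)$ with $|t_i|\to\infty$ is a constant. It corresponds to an element of $\E$, so it equals $\Lambda$ by Lemma \ref{nz}. Therefore $d_n\to0$. Using \eqref{en} once more, we find that $Z$ is constant, and so $Z=0$. Thus $\nabla v=\nabla U$, and $v=U$ by the normalization of $\E$.\fin

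This completes the proof of (i).

\subsection{The critical case}

Let $p=\ps$. Then $\beta=N-2\alpha$, $pb=N$ and $|\nabla\Phi|=\gamma_0|x|^{-b}$.

\step{Step 1. $D(r)\to0$.} By Proposition \ref{apr}, $u=O(\Phi)$. Testing the equation with $\chi(\cdot/R)-\chi(\cdot/r)$ gives
$$\int_{B_R\setminus B_{2r}}|\nabla u|^pdx\le C+C\|u_r\|_*\le C .$$
So $\mu(r)=\int_{B_r}|\nabla u|^pdx$ is finite and tends to $0$ with $r$. Since $\int_{B_L}|\nabla u_r|^p=\mu(Lr)$, we get $\E=\{0\}$. Hence $D(r)\to0$ and $u=o(\Phi)$, and \eqref{repr} holds with $k=0$.

\step{Step 2. $D\le C\mu$ near $0$.} We argue as for \eqref{DD}, but treat the integral over $B_{r/2}$ separately:
$$D(r)\le C\mu(r)+Cr^b+\int_{r/2}^Rj_1(s/r)D(s)^p\frac{ds}s .$$
Put $\sigma=b/2$, $Q(r)=r^{-\sigma}\mu(r)$ and $W(r)=r^\sigma(1+\max_{[r,R]}Q)$. Since $\mu$ is nondecreasing, $W(s)\le\max(1,s/r)^\sigma W(r)$. If $R$ is small enough, Lemma \ref{abs} applies with $j=(\sup_{(0,R]}D)^{p-1}j_1\one_{(1/2,\infty)}$ and gives $D\le CW$. Consequently
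\begin{equation}\label{mu}
r\mu'(r)\le|S^{N-1}|D(r)^p=o(W(r)).
\end{equation}

If $Q$ were bounded, we would have $|\nabla u|\le C|x|^{-b/2}$, and the singularity would be removable by Lemma \ref{boot}. So the set $I=\{r:Q(r)=\max_{[r,R]}Q\ge1\}$, which is closed in $(0,R]$, contains arbitrarily small numbers. On $I$ we have $W\le2\mu$. By \eqref{mu}, $Q'(r)<0$ for all small $r\in I$, so $I$ contains a left neighbourhood of each such $r$. It follows that $I$ contains an interval $(0,r_1]$. On this interval,
$$r^\sigma\le\mu,\qquad D\le CW\le 2C\mu,\qquad r\mu'\le C\mu^p=o(\mu).$$
In particular $\mu(\tau r)/\mu(r)\to1$ as $r\to0$, for each $\tau>0$.

\step{Step 3. Asymptotics.} Fix $\tau\in(0,\frac12)$ and let $|x|=r$. In $\nabla\Phi*f(x)$, the ball $B_{\tau r}$ contributes $\mu(\tau r)(\nabla\Phi(x)+O(\tau r^{-b}))$. Its complement contributes at most
$$Cr^{-b}W(r)\int_{\tau r}^Rj_1(s/r)\max(1,s/r)^\sigma D(s)^{p-1}\frac{ds}s=o(r^{-b}\mu(r)),$$
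by dominated convergence. Also $\nabla h=O(1)=o(r^{-b}\mu(r))$. Letting $r\to0$ and then $\tau\to0$, we obtain
\begin{equation}\label{cr}
\nabla u(x)=-\mu(r)\nabla\Phi(x)+o(r^{-b}\mu(r)).
\end{equation}
Thus $r\mu'=|S^{N-1}|\gamma_0^p\mu^p(1+o(1))$, and so $\mu(r)^{1-p}\sim(p-1)|S^{N-1}|\gamma_0^p\ln\frac1r$. Integrating \eqref{cr} along rays gives (ii).\fin

\subsection{Existence of singular solutions}

The function $U$ realizes (i) and (iii)(b).

For (iii)(a), let $k\ne0$ and consider the continuous functions $f$ on $\bar B_R\setminus\{0\}$, extended by $0$, such that $0\le f\le|2k\nabla\Phi|^p$. They satisfy $|\nabla\Phi*f|\le C|k|^pR^\theta|\nabla\Phi|$ in $B_R$, with $\theta$ as in Section 3.1. So for small $R$ the map $f\mapsto|k\nabla\Phi-\nabla\Phi*f|^p$ sends this convex set into itself. It is continuous and compact for locally uniform convergence. A Schauder--Tychonoff fixed point gives a solution $u=k\Phi-\Phi*f\sim k\Phi$.

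Finally let $p=\ps$. Let $F\ge0$ be bounded and integrable on $[T,\infty)$, extended by $0$, and put $u=-\Phi*\big(|x|^{-N}F(-\ln|x|)\big)$. With $r=e^{-t}$, $a=\gamma_0|S^{N-1}|$ and a unit vector $e$,
$$r^bu'(r)=a\int_t^\infty F(s)ds+JF(t),$$
where
$$JF(t)=-\int_{\R^N}\big(e\cdot\nabla\Phi(e-z)+\gamma_0\one_{B_1}(z)\big)F(t-\ln|z|)\frac{dz}{|z|^N}.$$
The bracket is locally integrable, $O(|z|)$ at $0$ and $O(|z|^{-b})$ at infinity. So $J$ is a convolution whose kernel has a finite exponential moment.

Let $y_0(t)=((p-1)at)^{-1/(p-1)}$, which solves $y_0'=-ay_0^p$, and let $\mathcal C$ be the set of continuous $F$ on $[T,\infty)$ with $0\le F\le(3y_0)^p$. For $F\in\mathcal C$ we have $|JF|\le Cy_0^p$ on $[T,\infty)$, with $C$ independent of $T\ge1$. Hence, for large $T$, the functions $y_0/2$ and $2y_0$ are a subsolution and a supersolution of
$$y'=-a|y+JF|^p,\qquad y(T)=y_0(T),$$
and $F\mapsto|y+JF|^p$ maps $\mathcal C$ into itself. This map is continuous and compact for locally uniform convergence. At a fixed point, $y=a\int_t^\infty F$ and so $F=|r^bu'|^p$. Thus $u$ is a solution in $B_{e^{-T}}\setminus\{0\}$. Its gradient is unbounded, since $r^bu'\ge y_0/4$ for large $t$, so it behaves as in (ii).\fin

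\section{The Dirichlet problem}

\subsection{The case of a power}

\noindent{\it Proof of Theorem \ref{T3}.} By the contact principle, a function $u\in\mathcal S$ cannot attain a positive maximum at a point where it solves the equation. So $u=0$ if its singularity is removable. If $p\ge\ps$ and the singularity is not removable, then by Theorem \ref{T1} either $u\to-\infty$ at $0$, or $u$ is continuous with a strict local minimum at $0$. Both cases are impossible. From now on $0<p<\ps$.

\step{Step 1. Existence.} Let $u$ be the weak solution of \eqref{M} given by \cite[Theorem 1.1]{CV} for $g(s)=s^p$ and $\nu=k\delta_0$. We recall the bootstrap of \cite[Proposition 4.2]{CV}. In any ball $B\Subset\Omega\setminus\{0\}$, the function $u+\Phi*(|\nabla u|^p\one_B)$ is $\alpha$-harmonic, so $\nabla u\in L^q_{loc}$ for all $q<\ps$. If $\nabla u\in L^q_{loc}$ with $q>p$, Young's inequality improves $1/q$ to any nonnegative number larger than $\frac pq-\frac{2\alpha-1}N$. Since $\frac{p-1}p<\frac{2\alpha-1}N$, finitely many steps show that $u$ is locally Lipschitz in $\Omega\setminus\{0\}$. As $0\le u\le k\G[\delta_0]\le k\Phi$, we have $u\in\mathcal S$, and $u\sim k\Phi$ by Theorem \ref{T1}(iii).

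\step{Step 2. Uniqueness.} Let $u,v\in\mathcal S$ be singular, with $u\sim v$. If $p\ge1$ and $0<t<1$, then $tu-v$ is negative near $0$. At a positive maximum we would have
$$0<\A(tu-v)=(t^p-t)|\nabla u|^p\le0 .$$
So $tu\le v$, and therefore $u\le v$.

If $p<1$, both functions are of type (a), with the same $k$. Then $w=u-v$ satisfies $\A w=f$ in $\mathcal D'(\Omega)$ with $|f|\le|\nabla w|^p$, and $w$ is $C^1$ near $0$ by Lemma \ref{boot}. By the contact principle, a positive maximum of $w$ can be attained only at $0$. In that case $\nabla w(0)=0$, so $f(x)\to0$ as $x\to0$, and the maximum points $x_\eps$ of $w*\varrho_\eps$ tend to $0$. Since $w$ has compact support,
$$c\,\max(w*\varrho_\eps)\le\A(w*\varrho_\eps)(x_\eps)=f*\varrho_\eps(x_\eps)\to0,$$
a contradiction. So again $u\le v$. By symmetry, $u=v$ in both cases.

\step{Step 3. The limit $k\to\infty$.} The contact principle gives $u_k\le u_{k'}$ for $k<k'$, and $u_k\le U$ if $p>\pd$, because these differences tend to $-\infty$ at $0$. Suppose that $\|u_k\|_{L^1}$ is bounded. By Theorem \ref{T2} if $p>1$, or by Lemma \ref{lin} if $p\le1$, the functions $u_k$ are locally uniformly Lipschitz in $\Omega\setminus\{0\}$. By \eqref{R1} their limit $u_\infty$ solves \eqref{E}, and $u_\infty/\Phi\to\infty$ at $0$. Theorem \ref{T1} then shows that $p>\pd$ and $u_\infty\sim U$.

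If $p>\pd$, this is the case, since $U\in L^1(\Omega)$. Moreover $u_k\one_{B_R^c}$ is bounded and $\A(u_k\one_{B_R^c})\le C$ in $\Omega\setminus\bar B_{2R}$, uniformly in $k$. By comparison, $u_k\le C\G[1]$ outside $B_R$. So $u_\infty\in\mathcal S$.

If $p\le\pd$, we conclude that $\|u_k\|_{L^1}\to\infty$. Given $x_0\in\Omega\setminus\{0\}$, take $0\le\varphi\in C_c^\infty(\Omega\setminus\{0\})$ with $\varphi(x_0)=1$. Let $t_k\le u_k(x_0)$ be the largest number with $t_k\varphi\le u_k$. At a contact point $y_k\in{\rm supp}\,\varphi$,
$$\int(u_k-t_k\varphi)(y)K(y_k-y)dy=t_k^p|\nabla\varphi(y_k)|^p+t_k\A\varphi(y_k).$$
Hence $\|u_k\|_{L^1}\le C(t_k+t_k^p)$, and $u_k(x_0)\to\infty$.

In both cases the description of $\mathcal S$ follows from Theorem \ref{T1}(iii) and Step 2.\fin

\subsection{The case of a general nonlinearity}

\noindent{\it Proof of Theorem \ref{T4}.} We construct a radial function $u$ whose slope is an integer on most of a neighbourhood of $0$, and a function $g$ made of narrow peaks at the integers. A second solution is obtained by making the slope slightly steeper.

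Fix $m>\frac N{2\alpha-1}$. Since $g$ will vanish on $[0,1]$, we may assume $q<1/m$. Then $\lambda=2\alpha-1-\frac q2\in(0,1)$. We write $r=|x|$ and $\rho=1-r$. The Green kernel of $B_1$ satisfies, by \cite{CS} and \cite[Corollary 3.3]{BKN},
$$G_\alpha(x,y)\le C\min\Big\{\frac1{|x-y|^{N-2\alpha}},\frac{\rho(x)^\alpha}{|x-y|^{N-\alpha}}\Big\},\qquad|\nabla_xG_\alpha(x,y)|\le\frac{N\,G_\alpha(x,y)}{\min\{|x-y|,\rho(x)\}}.$$
Hence $|\nabla_xG_\alpha(x,y)|\le C\rho(x)^{\alpha-1}|x-y|^{2\alpha-1-N}$, and
\begin{equation}\label{Gr}
|\nabla\G[h]|\le C\rho^{\alpha-1}\|h\|_{L^m(B_1)} .
\end{equation}
We shall choose, in this order, a large $M$, a small $\eps$ and a large integer $S$. The constants $C$ below do not depend on them. Set $r_1=S^{-2}$ and $r_2=(S-2)^{-2}<2r_1$.

\step{Step 1. The first solution.} By \eqref{pow}, $F=\A(-2r^{1/2})=\ell(-\frac12)r^{1/2-2\alpha}$ is positive. Let $u_0=\G[F]$. Since $u_0+2r^{1/2}$ is radial and $\alpha$-harmonic in $B_1$, we have $-u_0'=r^{-1/2}+\omega(r)$, with $\omega$ smooth on $[0,1)$ and $\omega(0)=0$. Also $|u_0'|\le C\rho^{\alpha-1}$ for $r\ge\frac12$.

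Let $\Psi$ be smooth and nondecreasing, with $\Psi=0$ on $[0,1-\eps]$ and $\Psi(s+1)=\Psi(s)+1$. Define a radial function $\phi$, vanishing for $r\ge2r_1$, by
$$\phi'(r)=\chi(r/r_1)\big(r^{-1/2}+\omega(r)-\Psi(r^{-1/2})\big),$$
and let $u=u_0+\phi$. For large $S$,
\begin{equation}\label{slope}
-u'=\Psi(r^{-1/2})\ \text{ for }r\le r_1,\qquad|u'+r^{-1/2}|\le1\ \text{ for }r\le2r_1 .
\end{equation}
We have $|\phi'|\le2$ and $|D^2\phi|\le C_\eps r^{-3/2}$. For $r\le3r_1$, splitting the integral defining $\A\phi(x)$ at distance $r^{3/2}/2$ from $x$ gives
$$|\A\phi|\le C_\eps r^{-\frac32(2\alpha-1)}\le C_\eps r_1^{1-\alpha}F .$$
For $r\ge3r_1$ we have $|\A\phi|\le Cr_1^{N+1}r^{-N-2\alpha}\le Cr_1^{1/2}F$. So $|\A\phi|\le F/2$ for large $S$. As in Lemma \ref{rep}, the distribution $\A\phi$ has no part supported at $0$, and mollification gives $\phi=\G[\A\phi]$. Thus
\begin{equation}\label{u1}
u=\G[F+\A\phi]\ge0,\qquad0\le F+\A\phi\in L^1(B_1).
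\end{equation}

\step{Step 2. A class of perturbations.} Let $P$ be the set of points such that $n\le r^{-1/2}\le n+1-\eps$ for some integer $n\ge S$. Let $\mathcal H$ be the set of measurable radial functions $h$ on $B_1$ such that
\begin{align*}
&h=\Psi(r^{-1/2})^q\ \text{ in }P,&&|h|\le4r^{-q/2}\ \text{ in }B_{r_2},\\
&h=0\ \text{ in }B_{1/2}\setminus B_{r_2},&&|h|\le M\rho^{(\alpha-1)q}\ \text{ in }B_1\setminus B_{1/2}.
\end{align*}
It is a nonempty closed convex subset of $L^m(B_1)$, on which $\|h\|_{L^m}\le C(1+M)$. We claim that there is $c_0=c_0(N,\alpha,q)>0$ such that, for small $\eps$ and large $S$, every $w=\G[h]$ with $h\in\mathcal H$ satisfies
\begin{equation}\label{w}
-w'\ge c_0r^\lambda\ \text{ for }r\le r_1,\qquad|w'|\le\tfrac12\ \text{ for }r\le2r_1 .
\end{equation}

First, let $\tilde h$ be radial and supported in $B_1$, and suppose that its $L^m$-mean on each annulus $B_{2t}\setminus B_t$ is at most $\delta t^{-q/2}$. Then
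\begin{equation}\label{ann}
|\nabla\Phi*\tilde h|\le C\delta r^\lambda .
\end{equation}
For the part of $\tilde h$ in $B_{2r}$ this is H\"older's inequality. The part in the annulus with $t=2^ir$, $i\ge1$, has a potential whose gradient vanishes at $0$ and whose Hessian is $O(\delta t^{\lambda-1})$ in $B_r$. These terms can be summed because $\lambda<1$.

Next, let
$$h_0=r^{-q/2}\one_{B_{r_1}}=r_1^{-q/2}\one_{B_{r_1}}+\frac q2\int_0^{r_1}t^{-1-q/2}\one_{B_t}\,dt .$$
Each $\Phi*\one_{B_t}$ is radially nonincreasing, and its derivative at $r$ is at most $-cr^{2\alpha-1}$ when $\frac r4\le t\le\frac r2$. Hence $-(\Phi*h_0)'\ge2c_0r^\lambda$ for $r\le r_1$, which defines $c_0$. By \eqref{ann}, $|(\Phi*h_0)'|\le Cr^\lambda$.

On $P$ we have $|h-h_0|\le CS^{-1}r^{-q/2}$, and $B_{r_2}\setminus P$ fills a proportion at most $C(\eps+S^{-1})$ of each annulus $B_{2t}\setminus B_t$. So \eqref{ann} applies to $h\one_{B_{1/2}}-h_0$ with $\delta=C(\eps+S^{-1})^{1/m}$. Finally, $w-\Phi*(h\one_{B_{1/2}})$ is radial and $\alpha$-harmonic in $B_{1/2}$, so its gradient is at most $C(1+M)r$ in $B_{1/4}$. Altogether, for $r\le2r_1$,
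$$|w'-(\Phi*h_0)'|\le C\big((\eps+S^{-1})^{1/m}+(1+M)r_1^{1-\lambda}\big)r^\lambda,$$
and \eqref{w} follows.

\step{Step 3. The nonlinearity and the second solution.} For $n\ge S$ put $\eta_n=c_0(n+1)^{-2\lambda}$, which is less than $\frac14$ for large $S$, and define
$$g(s)=\sum_{n\ge S}n^q\chi\big(2|s-n|/\eta_n\big),\qquad\nu=F+\A\phi+g(|\nabla u|).$$
Then $g$ is smooth, $0\le g(s)\le2s^q$ and $0\le\nu\in L^1(B_1)$. By \eqref{u1}, $u$ is a nonnegative weak solution of \eqref{M}.

For $h\in\mathcal H$ and $w=\G[h]$, put $\Theta h=g(|u'|)-g(|u'+w'|)$. We check that $\Theta h\in\mathcal H$, using \eqref{Gr}, \eqref{slope} and \eqref{w}.
\begin{itemize}
\item For $r\ge\frac12$, $|\Theta h|\le2(C(1+M))^q\rho^{(\alpha-1)q}\le M\rho^{(\alpha-1)q}$ if $M$ is large, because $q<1$.
\item For $r_2\le r\le\frac12$, both slopes are at most $\max\{S-\frac12,\,S/\sqrt2+C(1+M)\}$. This equals $S-\frac12$ for large $S$, so $\Theta h=0$.
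\item For $r\le r_2$, $|\Theta h|\le2(r^{-1/2}+\frac32)^q\le4r^{-q/2}$.
\item If $n\le r^{-1/2}\le n+1-\eps$ with $n\ge S$, then $|u'|=n$ and $n+\eta_n\le|u'+w'|\le n+\frac12$. So $\Theta h=n^q$.
\end{itemize}
The map $h\mapsto\nabla\G[h]$ is continuous and compact from $L^m(B_1)$ into $C_{loc}(B_1)$. By dominated convergence, $\Theta$ is continuous and compact on $\mathcal H$. By Schauder's theorem it has a fixed point $h$. Then $\tilde u=u+\G[h]$ satisfies $\tilde u=\G[\nu-g(|\nabla\tilde u|)]$, and $\tilde u\ne u$ by \eqref{w}.

It remains to see that $\tilde u\ge0$. This function is continuous in $\R^N$, vanishes outside $B_1$, and is radially decreasing near $0$. So a negative minimum would be attained at some $x_0\in B_1\setminus\{0\}$. Near $x_0$ we would have $g(|\nabla\tilde u|)=0$, hence $\A\tilde u=\nu\ge0$. This contradicts the minimum principle for $\alpha$-superharmonic functions.\fin

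\begin{thebibliography}{99}
\small
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, Local and global properties of solutions of quasilinear Hamilton--Jacobi equations, {\it J. Funct. Anal.} 267 (2014), 3294--3331.
\bibitem{BQT} A. Biswas, A. Quaas and E. Topp, Nonlocal Liouville theorems with gradient nonlinearity, arXiv:2407.16147.
\bibitem{BT} A. Biswas and E. Topp, Nonlocal ergodic control problem in $\R^d$, {\it Math. Ann.} 390 (2024).
\bibitem{BB} K. Bogdan and T. Byczkowski, Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains, {\it Studia Math.} 133 (1999), 53--92.
\bibitem{BKN} K. Bogdan, T. Kulczycki and A. Nowak, Gradient estimates for harmonic and $q$-harmonic functions of symmetric stable processes, {\it Illinois J. Math.} 46 (2002), 541--556.
\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic equations, {\it Adv. Math. Suppl. Stud.} 7A (1981), 263--266.
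\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci, The Bernstein technique for integro-differential equations, {\it Arch. Ration. Mech. Anal.} 243 (2022), 1597--1652.
\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities, {\it Arch. Ration. Mech. Anal.} 213 (2014), 245--268.
\bibitem{CV} H. Chen and L. V\'eron, Semilinear fractional elliptic equations with gradient nonlinearity involving measures, {\it J. Funct. Anal.} 266 (2014), 5467--5492; arXiv:1308.6720.
\bibitem{CV3} H. Chen and L. V\'eron, Weakly and strongly singular solutions of semilinear fractional elliptic equations, {\it Asymptot. Anal.} 88 (2014), 165--184.
\bibitem{CV4} H. Chen and L. V\'eron, Singularities of fractional Emden's equations via Caffarelli--Silvestre extension, arXiv:2206.04353.
\bibitem{CLL} W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, {\it Adv. Math.} 308 (2017), 404--437.
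\bibitem{CS} Z.-Q. Chen and R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes, {\it Math. Ann.} 312 (1998), 465--501.
\bibitem{CoV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, {\it Geom. Funct. Anal.} 22 (2012), 1289--1321.
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, {\it Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.
\bibitem{La} N. S. Landkof, {\it Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{Li} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, {\it J. Analyse Math.} 45 (1985), 234--254.
\bibitem{P} V. M. Popov, Absolute stability of nonlinear systems of automatic control, {\it Automat. Remote Control} 22 (1961), 857--875.
\bibitem{S} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, {\it Comm. Pure Appl. Math.} 60 (2007), 67--112.
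\bibitem{V} L. V\'eron, Singular solutions of some nonlinear elliptic equations, {\it Nonlinear Anal.} 5 (1981), 225--242.
\bibitem{YZ} H. Yang and W. Zou, Exact asymptotic behavior of singular positive solutions of fractional semi-linear elliptic equations, arXiv:1805.03791.
\end{thebibliography}

\end{document}
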